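\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Decoding Errors in Locally Repairable and\\ Partial MDS Codes up to the Erasure Limit}
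\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a broad class of algebraic codes, errors are shown to be almost as easy to correct as erasures. The class consists of all linear codes whose symbols are linear combinations of the values of a bounded number of polynomials, over fields of large characteristic. We give a decoder, polynomial in the length $n$ and the field size, that lists every codeword which could still be recovered after erasing its error positions and any $\eps n$ further positions. It rests on an algorithmic analogue of Schmidt's subspace theorem for polynomial modules.
We then apply the decoder to storage codes. For the partial MDS codes of Mart\'inez-Pe\~nas and Kschischang with bounded repair sets and a prime base field, it corrects every error pattern that is information-theoretically correctable with slack $\eps n$. This includes all patterns of weight at most $d-\eps n$ and typical patterns far beyond the minimum distance $d$, and it needs no interleaving. For these codes, and for Tamo--Barg codes over prime fields whose repair sets are bounded in size or in number, random errors are corrected up to capacity.
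\end{abstract}

\section{Introduction}

Locally repairable codes (LRCs) \cite{Gopalan2012,Kamath2014,Tamo2014} let a storage system rebuild a lost symbol from a small repair set. Partial MDS (PMDS) codes \cite{Blaum2013,Gopalan2014,MPK2019} are the LRCs that correct every erasure pattern compatible with their locality. The erasure behavior of a PMDS code is thus optimal pattern by pattern, and many correctable patterns are much larger than the minimum distance $d$. It is natural to ask how much of this survives when the decoder does not know the corrupted positions.

Holzbaur, Puchinger and Wachter-Zeh \cite{HPW} gave two partial answers. First, decoding some repair sets locally and then shortening the code yields a radius above the Johnson radius. This radius is in general well below $d$, and the cost is exponential in the number of repair sets. Second, the Metzner--Kapturowski decoder \cite{MK1990} corrects most patterns of up to $n-k-1$ errors in suitable PMDS codes. It needs an interleaving order of at least the number of errors, and an error matrix of full rank.

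Since then, the Johnson barrier \cite{GS1999} has fallen for Reed--Solomon (RS) codes. Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} list decode RS codes over prime fields up to capacity by interpolating a differential equation for the message polynomial; see also Jeronimo \cite{Jeronimo} and Harsha, Kumar and Saptharishi \cite{HKS}. Tamo--Barg codes \cite{Tamo2014} are subcodes of RS codes of the same distance, so over prime fields they inherit the radius $d-\eps n$. However, the supercode ignores locality and gives nothing beyond $d$. The PMDS codes of \cite{MPK2019} do not come with such a supercode. They are built from linearized RS codes, whose known decoders beyond half the distance rely on interleaving \cite{BP} or on guessing part of the error \cite{JBW}. In both families a message is naturally a \emph{vector} of polynomials, and one differential equation does not determine a vector. The link between such codes and vector bundles appears in \cite{Savin,HJ}, in the context of unique decoding.

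\textbf{Our Contribution:}
We consider all codes whose symbols are linear combinations of the values of a bounded number of polynomials (\emph{codes of bounded rank}, Definition~\ref{def:rank}). Call a set $A$ of positions \emph{$\eps$-robust} if every nonzero codeword has at least $\eps n$ nonzero entries in $A$. Our main result, Theorem~\ref{thm:main}, implies the following.
\begin{quote}
For every code of bounded rank over a field $\Fq$ of characteristic $\Omega(n)$, all codewords that agree with the received word on an $\eps$-robust set can be listed in time $(nq)^{O(1)}$.
\end{quote}
Apart from the slack $\eps n$, this is the condition for erasure decoding from $A$. No assumption is made on the evaluation points, the coefficients of the linear combinations, or the error values. In rank one the statement is list decoding of RS codes up to capacity. In higher rank it appears to be new, and it has three consequences.
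\begin{itemize}
\item Every code of bounded rank, e.g., every sum of a bounded number of generalized RS codes with common locators, is list decodable up to $d-\eps n$ errors (Corollary~\ref{cor:distance}).
\item Tamo--Barg codes whose repair sets are bounded in size or in number correct random errors up to capacity. For a bounded number of repair sets, this means $n-k-\eps n$ errors (Theorem~\ref{thm:TB}).
\item For the PMDS codes of \cite{MPK2019} with locality $r$ and bounded repair sets $\cR_t$, we list all codewords whose agreement set satisfies $\sum_t\min\{|A\cap\cR_t|,r\}\ge k+\eps n$. No LRC admits this with $k-\eps n$ in place of $k+\eps n$ (Theorem~\ref{thm:PMDS}, Remark~\ref{rem:optimal}).
\end{itemize}
As in \cite{HPW}, the codes are used unchanged. The results are asymptotic, and the exponents are far too large for practical use. Some condition on the characteristic is unavoidable: in fixed characteristic, even RS codes can have superpolynomial lists just beyond the Johnson radius \cite{AGG,Zhu}.

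The proof combines two known ideas. The interpolation step is a homogeneous, vector-valued form of the hidden-derivative method of \cite{BCPZZ}. To obtain enough equations, we follow Schmidt's proof of the subspace theorem in Diophantine approximation \cite{Schmidt}: exterior powers turn the unknown object into a \emph{hyperplane}, and a single equation that vanishes on a hyperplane constrains all of its coefficients. The role of Davenport's lemma in Schmidt's proof is played by the Popov form. Root finding follows Kopparty \cite{Kopparty}.

\textbf{Structure of the Paper:}
Section~\ref{sec:prelim} introduces the codes and the algebraic tools. Section~\ref{sec:list} proves the subspace theorem, derives the decoder, and analyzes random errors. Sections~\ref{sec:TB} and~\ref{sec:PMDS} treat Tamo--Barg codes and PMDS codes, and Section~\ref{sec:conclusion} lists open problems. Two technical proofs are in the appendix.

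\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\K=\Fq(X)$, and $\Fb$ is the algebraic closure of $\Fq$. The characteristic is $p$. The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$. Parameters called \emph{fixed} or \emph{bounded} do not depend on $n$ and $q$, and implied constants may depend on them. An algorithm is \emph{efficient} if it is deterministic and runs in time $(nq)^{O(1)}$. The \emph{agreement set} of a codeword $\ve c$ with a received word $\ve y$ is $\{i:c_i=y_i\}$.

\subsection{Locally Repairable and Partial MDS Codes}

We use the notation of \cite{HPW}. An $[n,k,r,\varrho]$ LRC is a linear code of length $n$ and dimension $k$ whose positions are partitioned into $\mu$ repair sets $\cR_1,\dots,\cR_\mu$ of size $n_l=r+\varrho-1$, such that its restriction to each repair set has distance at least $\varrho$. Its rate is $R=k/n$. Each restriction has dimension at most $r$, so the restriction to any set $A\subseteq[n]$ has dimension at most
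\begin{equation}\label{eq:Gamma}
\Gamma(A)=\sum_{t=1}^{\mu}\min\{|A\cap\cR_t|,r\}.
\end{equation}
The code is \emph{PMDS} if its local codes are MDS of dimension $r$ and every $A$ with $\Gamma(A)\ge k$ contains an information set.

An \emph{$\alpha$-random set} contains each position independently with probability $\alpha$. For such a set, $\Ex\,\Gamma(A)=R^*(\alpha)\,n$, where
\[
R^*(\alpha)=\frac{1}{n_l}\,\Ex\min\{\mathrm{Bin}(n_l,\alpha),r\}\le\alpha .
\]
By Hoeffding's inequality, an LRC of rate at least $R^*(\alpha)+\eps$ fails with high probability even as an erasure code when each symbol survives with probability $\alpha$. We therefore call $R^*(\alpha)$ the \emph{capacity}.

\subsection{Codes of Bounded Rank}

\begin{definition}\label{def:rank}
Let $a_1,\dots,a_n\in\Fq$, with no value occurring more than $\beta$ times. Let $\ve\lambda_1,\dots,\ve\lambda_n\in\Fq^m$ and $0\le k_1,\dots,k_m\le n$. For $\ve f\in\Fq[X]^m$ put $\ev(\ve f)=(\ve\lambda_i\cdot\ve f(a_i))_{i\in[n]}$. Then
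\[
\code=\{\ev(\ve f):\deg f_l<k_l\text{ for all }l\in[m]\}
\]
is a code of \emph{rank} $m$ and \emph{multiplicity} $\beta$. A family has \emph{bounded rank} if both $m$ and $\beta$ are bounded.
\end{definition}

The decoder is given this description of $\code$. Generalized RS codes are the case $m=\beta=1$.

\begin{definition}
For $A\subseteq[n]$, let $\code_{A,\eps}$ be the span of all codewords that have fewer than $\eps n$ nonzero entries in $A$. The set $A$ is \emph{$\eps$-robust} if $\code_{A,\eps}=\{\ve 0\}$.
\end{definition}

\subsection{Polynomial Modules and Hasse Derivatives}

For a shift $\ve s\in\mathbb Z^N$ and $\ve u\in\K^N$, let $\deg_{\ve s}\ve u=\max_l(\deg u_l+s_l)$. Every submodule $\cM\subseteq\Fq[X]^N$ of rank $j$ has a basis $\ve b_1,\dots,\ve b_j$ in shifted Popov form \cite{Kailath,BLV}. We order it so that the \emph{minima} $\delta_i=\deg_{\ve s}\ve b_i$ are nondecreasing, and use three standard properties.
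\begin{enumerate}
\item[(P1)] For all $c_i\in\K$, we have $\deg_{\ve s}\sum_i c_i\ve b_i=\max_i(\deg c_i+\delta_i)$. Hence any $j$ independent vectors of $\cM$, sorted by degree, have degrees at least $\delta_1,\dots,\delta_j$.
\item[(P2)] There are distinct pivot columns $\pi(1),\dots,\pi(j)$ such that all entries of the basis in column $\pi(i)$ have degree at most $\delta_i-s_{\pi(i)}$.
\item[(P3)] The sum $\sum_i\delta_i$ is the maximum of $\deg(\text{minor on }J)+\sum_{l\in J}s_l$ over all sets $J$ of $j$ columns. Hence passing to a submodule $\cM'$ of the same rank increases the sum of the minima by $\dim_{\Fq}\cM/\cM'$.
\end{enumerate}

The Hasse derivatives of a rational function are defined by $u(X+T)=\sum_j u^{(j)}(X)T^j$. They satisfy $(uv)^{(j)}=\sum_i u^{(i)}v^{(j-i)}$. Let $Q$ be a polynomial in $X$ and in variables $Y_{l,j}$, where $l\in[N]$ and $0\le j\le D$. We write $Q[\ve u]$ for the result of substituting $Y_{l,j}=u_l^{(j)}$.

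\section{List Decoding of Errors in Codes of Bounded Rank}\label{sec:list}

The agreement set of a codeword defines a polynomial module, and the codeword gives a vector of small degree in it. There are exponentially many such modules. We show that the spaces spanned by their vectors of small degree nevertheless belong to a short list.

\subsection{Interpolation}

For a monomial $\nu$ in the variables $Y_{l,j}$, let $\deg_l\nu$ be its degree in $Y_{l,0},\dots,Y_{l,D}$. Let $\wt\nu$ be its weight, where $Y_{l,j}$ has weight $j$. Denote by $\cB(M,W)$ the set of monomials of degree $M$ and weight at most $W$. We call $\nu\in\cB(M,W)$ \emph{$\xi$-typical} if
\[
\wt\nu>W-\xi M\qquad\text{and}\qquad|\deg_l\nu-M/N|\le\xi M\quad\text{for all }l\in[N].
\]

\begin{lemma}\label{lem:typical}
For every $N\ge1$ and $\xi,\theta\in(0,1)$, there are integers $D,M\ge1$ and $W\ge0$ such that all but a fraction $\theta$ of $\cB(M,W)$ is $\xi$-typical.
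\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:typical}.
\end{IEEEproof}

A \emph{local condition} is a pair $(\ve G,\ve w)$ with $\ve G\in\mathrm{GL}_N(\Fq)$ and $\ve w\in\{0,\dots,B\}^N$. A vector $\ve u\in\Fb[X]^N$ \emph{satisfies it at $a$} if, for every $l$, the $l$-th entry of $\ve G\ve u$ is divisible by $(X-a)^{w_l}$. We write $|\ve w|=\sum_lw_l$.

\begin{lemma}[Interpolation]\label{lem:interp}
Fix $N,B,\ell\ge1$ and $\eta\in(0,1)$. There are constants $D,M$ such that the following holds for all large $n$. Let $E\subseteq\Fq$ with $|E|\le n$, let at most $\ell$ local conditions be given for each $a\in E$, and let $\ve e\in\mathbb Z^N$ with $|e_l|\le Bn$. Then one can efficiently compute a nonzero $Q$ over $\Fq$, of degree $M$ in the $Y_{l,j}$ and at most $Mn$ in $X$, with the following property. If $\ve u\in\Fb[X]^N$ has $\deg u_l\le e_l+D$ for all $l$, satisfies at each $a\in E$ one of the given conditions $(\ve G_a,\ve w_a)$, and
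\begin{equation}\label{eq:excess}
\sum_{a\in E}|\ve w_a|\ge\sum_{l=1}^Ne_l+\eta n,
\end{equation}
then $Q[\ve u]=0$.
\end{lemma}
\begin{IEEEproof}
Put $\xi=\eta/(4N(NB+1))$ and $\theta=\xi/(4\ell B)$. Take $D,M,W$ from Lemma~\ref{lem:typical} and write $\cB=\cB(M,W)$. We look for $Q=\sum_\nu q_\nu(X)\nu$, where $\nu$ runs over the typical monomials and $\deg q_\nu<\xi Mn$. There are at least $|\cB|\xi Mn/2$ unknown coefficients.

Consider a point $a$ and one of its conditions $(\ve G,\ve w)$, and let $T=X-a$. A vector that satisfies the condition has the form $\ve u=\ve G^{-1}(T^{w_l}h_l)_{l}$ with polynomials $h_l$. Write $U_{l,j}$ for $h_l^{(j)}$. The derivatives of $\ve u$ arise from two substitutions:
\[
(Y_{l,j})_l=\ve G^{-1}(Y'_{l,j})_l,\qquad
Y'_{l,j}=\sum_{i=0}^{\min\{j,w_l\}}\binom{w_l}{i}T^{w_l-i}\,U_{l,j-i}.
\]
The first preserves degree and weight. The second turns a monomial $\nu'$ into a combination of terms $T^{x}\nu(U)$ with $\deg_l\nu=\deg_l\nu'$ for all $l$, with $\wt\nu\le\wt\nu'$, and with
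\[
x=\sum_lw_l\deg_l\nu-(\wt\nu'-\wt\nu).
\]
Thus $Q$ becomes $\sum_{\nu\in\cB}p_\nu(T)\nu(U)$, where the polynomials $p_\nu$ depend linearly on $Q$. If $\nu$ is typical, then $\wt\nu'-\wt\nu<\xi M$, so $p_\nu$ automatically vanishes at $T=0$ to order at least
\begin{equation}\label{eq:order}
M\bigl(|\ve w|/N-(NB+1)\xi\bigr).
\end{equation}
We impose the same order of vanishing for the at most $\theta|\cB|$ other monomials. Each costs at most $BM$ linear equations. Over all points and conditions this gives at most $n\ell\theta|\cB|BM=|\cB|\xi Mn/4$ equations, so a nonzero solution $Q$ exists.

Now let $\ve u$ be as in the statement. By \eqref{eq:order}, the polynomial $Q[\ve u]$ has at least $M(\sum_a|\ve w_a|/N-(NB+1)\xi n)$ zeros, counted with multiplicity. Since $Q$ contains only typical monomials,
\[
\deg Q[\ve u]\le M\Bigl(\sum_le_l/N+(NB+1)\xi n+D\Bigr).
\]
By \eqref{eq:excess}, the first quantity exceeds the second by at least $M(\eta n/(2N)-D)$, which is positive for large $n$. Hence $Q[\ve u]=0$.
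\end{IEEEproof}

\subsection{Finding Hyperplanes}

The equation $Q[\ve u]=0$ has far too many solutions to list. It can, however, contain only few hyperplanes.

\begin{lemma}\label{lem:hyper}
Let $Q$ be a nonzero polynomial of degree at most $M$ in the $Y_{l,j}$ and at most $Mn$ in $X$. For distinct $o,l\in[N]$, one can efficiently compute a nonzero $P_{o,l}\in\Fq[X,Z_0,\dots,Z_D]$, of degree at most $M$ in the $Z_j$ and at most $Mn$ in $X$, with the following property. Suppose that the hyperplane
\[
\mathcal H=\Bigl\{\ve u\in\K^N:u_o=\sum_{l\ne o}\psi_lu_l\Bigr\}
\]
has a basis of polynomial vectors $\ve b_1,\dots,\ve b_{N-1}$ such that $Q[\sum_i\phi_i\ve b_i]=0$ for all $\phi_i\in\Fb[X]$ of degree at most $D$. Then $P_{o,l}(X,\psi_l^{(0)},\dots,\psi_l^{(D)})=0$ for every $l\neq o$.
\end{lemma}
\begin{IEEEproof}
By the product rule, $Q[\sum_i\phi_i\ve b_i]$ is a polynomial in $X$ and the $\phi_i^{(j)}$ with $j\le D$. At any point of $\Fb$, these derivatives take arbitrary values as the $\phi_i$ range over the polynomials of degree at most $D$. So this polynomial is identically zero, and $Q[\ve u]=0$ for every $\ve u$ in the $\Fb(X)$-span of $\mathcal H$. In particular, we may choose the entries $u_{l'}$ with $l'\ne o$ to be arbitrary polynomials. The same argument, at points that are not poles of the $\psi_{l'}$, shows that the substitution
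\begin{equation}\label{eq:subst}
Y_{o,j}=\sum_{l'\ne o}\sum_{i=0}^j\psi_{l'}^{(i)}\,Y_{l',j-i},\qquad 0\le j\le D,
\end{equation}
turns $Q$ into the zero polynomial over $\K$.

Grade polynomials by their total degree in the variables $Y_{l',j}$ with $l'\notin\{o,l\}$, and let $Q_0$ be the lowest nonzero homogeneous part of $Q$. The substitution \eqref{eq:subst} never lowers this degree. Taking the lowest part of the result shows that $Q_0$ vanishes under $Y_{o,j}=\sum_i\psi_l^{(i)}Y_{l,j-i}$.

Now substitute $Y_{o,j}=\sum_iZ_iY_{l,j-i}$ into $Q_0$, with new variables $Z_0,\dots,Z_D$. Over the field of rational functions in the $Y_{l,j}$, this is an invertible triangular change of variables, so the result is nonzero. Let $P_{o,l}$ be any nonzero coefficient of the result, viewed as a polynomial in the remaining $Y$-variables. It depends only on $Q$, $o$ and $l$, and it vanishes at $Z_i=\psi_l^{(i)}$.
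\end{IEEEproof}

\begin{lemma}\label{lem:roots}
Fix $D,M,B$ and $\gamma>0$. Let $n$ be large and $p\ge\gamma n$. Let $P\in\Fq[X,Z_0,\dots,Z_D]$ be nonzero, of degree at most $M$ in the $Z_j$ and at most $Mn$ in $X$. Then one can efficiently list all $\psi\in\K$ that satisfy $P(X,\psi^{(0)},\dots,\psi^{(D)})=0$ and whose numerator and denominator have degree at most $Bn$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:roots}.
\end{IEEEproof}

\subsection{A Subspace Theorem}

Let $E\subseteq\Fq$ with $|E|\le n$. For each $a\in E$, let $\mathcal V_a$ be a family of at most $\ell$ subspaces of $\Fq^N$. A \emph{pattern} $V$ is a choice of one $V_a\in\mathcal V_a$ for every $a$. It defines the rank-$N$ module
\[
\cM_V=\{\ve u\in\Fq[X]^N:\ve u(a)\in V_a\text{ for all }a\in E\}.
\]

\begin{theorem}[Subspace Theorem]\label{thm:subspace}
Fix $N,\ell$ and $\eta,\gamma\in(0,1)$, and let $p\ge\gamma n$. Given the families $\mathcal V_a$ and a shift $\ve s\in\mathbb Z^N$ with $|s_l|\le n$, one can efficiently compute a set $\mathcal S$ of subspaces of $\K^N$ with the following property. Let $V$ be any pattern, and let $\cM_V$ have Popov basis $\ve b_1,\dots,\ve b_N$ and minima $\delta_1,\dots,\delta_N$. If $j=N$ or $\delta_{j+1}-\delta_j\ge\eta n$, then the $\K$-span of $\ve b_1,\dots,\ve b_j$ belongs to $\mathcal S$.
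\end{theorem}
\begin{IEEEproof}
For bounded $n$ we can try all patterns, so let $n$ be large. We put $\K^N$ into $\mathcal S$ and treat each $1\le j<N$ separately. Consider a pattern with $\delta_{j+1}-\delta_j\ge\eta n$, and let $S$ be the span of $\ve b_1,\dots,\ve b_j$. Write $c_a$ for the codimension of $V_a$. By (P3) and the Chinese remainder theorem,
\begin{equation}\label{eq:det}
\sum_i\delta_i=\sum_ac_a+\sum_ls_l .
\end{equation}
Moreover, $-n\le\delta_i\le2n$, because $\cM_V$ contains every unit vector multiplied by $\prod_{a\in E}(X-a)$.

\emph{Step 1: Exterior powers.}
Let $h=N-j$ and $N'=\binom Nh$. Identify $\bigwedge^h\K^N$ with $\K^{N'}$, indexing coordinates by the $h$-subsets $J\subseteq[N]$, and use the shift $s_J=\sum_{l\in J}s_l$. For an $h$-subset $I$, the vector $\ve b_I=\bigwedge_{i\in I}\ve b_i$ has shifted degree at most $\delta_I=\sum_{i\in I}\delta_i$.

For each subspace in $\mathcal V_a$, of codimension $c$, fix a matrix $\ve G$ that maps it onto the vectors whose first $c$ entries vanish. Associate with it the local condition $(\bigwedge^h\ve G,\ve w)$, where $w_J=|J\cap[c]|$. The $J$-th entry of $(\bigwedge^h\ve G)\ve b_I$ is a minor with $w_J$ rows divisible by $X-a$. So every $\ve b_I$ satisfies at $a$ the condition associated with $V_a$; call its weight vector $\ve w_a$. Each index lies in $\binom{N-1}{h-1}$ of the $h$-subsets, so multiplying \eqref{eq:det} by this number gives
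\begin{equation}\label{eq:detwedge}
\sum_I\delta_I=\sum_a|\ve w_a|+\sum_Js_J .
\end{equation}

Let $I_0=\{j+1,\dots,N\}$. Every $I\ne I_0$ has $\delta_I\le\delta_{I_0}-\eta n$. The vectors $\ve b_I$ with $I\ne I_0$ span the hyperplane
\[
\mathcal H=\{\ve x:\ve x\wedge\ve z=0\},\qquad\ve z=\ve b_1\wedge\dots\wedge\ve b_j .
\]
The coefficients of the equation of $\mathcal H$ are, up to sign, the entries of $\ve z$, and these have degree at most $3Nn$. Thus $\mathcal H$ determines $\ve z$ up to a scalar in $\K$, and hence determines $S=\{\ve u:\ve u\wedge\ve z=0\}$.

\emph{Step 2: Column degrees.}
Let $\ve b'_1,\dots,\ve b'_{N'-1}$ be a Popov basis of the module generated by the $\ve b_I$ with $I\ne I_0$, and let $\delta'_i$ be its minima. These vectors span $\mathcal H$ and satisfy the same local conditions. By (P1),
\[
\sum_i\delta'_i\le\sum_{I\ne I_0}\delta_I,\qquad\delta'_{N'-1}\le\delta_{I_0}-\eta n .
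\]
Put $e_J=\delta'_i-s_J$ if $J$ is the pivot column $\pi(i)$, and put $e_J=\delta'_{N'-1}-s_J$ for the one remaining column. By (P2), the $J$-th entry of every $\ve b'_i$ has degree at most $e_J$. We have $|e_J|\le3Nn$, and \eqref{eq:detwedge} gives
\[
\sum_Je_J\le\sum_I\delta_I-\eta n-\sum_Js_J=\sum_a|\ve w_a|-\eta n .
\]

\emph{Step 3: Listing.}
For each of the polynomially many integer vectors $\ve e$ with $|e_J|\le3Nn$, compute $Q$ by Lemma~\ref{lem:interp}, in dimension $N'$ and with $B=3N$. This does not require knowing the pattern. For the vector $\ve e$ of Step~2, we get $Q[\sum_i\phi_i\ve b'_i]=0$ whenever all $\deg\phi_i\le D$.

For some coordinate $o$, the hyperplane $\mathcal H$ has the form in Lemma~\ref{lem:hyper}, and its coefficients $\psi_J$ are, up to sign, ratios of entries of $\ve z$. For every $o$, Lemmas~\ref{lem:hyper} and~\ref{lem:roots} give $(nq)^{O(1)}$ candidates for each of the $N'-1$ coefficients. For every combination of candidates, we form the corresponding vector $\ve z$ and add $\{\ve u:\ve u\wedge\ve z=0\}$ to $\mathcal S$. One of these spaces is $S$.
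\end{IEEEproof}

\subsection{List-Decoding Algorithm}

Let $\code$ be as in Definition~\ref{def:rank} and let $\ve y$ be the received word. We work with vectors $\ve u=(u_0,\ve f)$ of length $N=m+1$ and the shift $\ve s=(0,1-k_1,\dots,1-k_m)$. A polynomial vector has $\deg_{\ve s}\ve u\le0$ exactly if $u_0$ is constant and $\ve f$ is a message. Define
\[
\varphi_i(\ve u)=\ve\lambda_i\cdot\ve f(a_i)-y_i\,u_0(a_i).
\]
Let $E$ be the set of distinct points $a_i$. Let $\mathcal V_a$ consist of the common kernels of all subsets of the functionals $(-y_i,\ve\lambda_i)$ with $a_i=a$, so that $|\mathcal V_a|\le2^\beta$. Every $A\subseteq[n]$ then defines a pattern, whose module is
\[
\cM_A=\{\ve u:\varphi_i(\ve u)=0\text{ for all }i\in A\}.
\]
The decoder is Algorithm~\ref{alg:dec}.

\begin{algorithm}[ht]
\KwIn{Code $\code$ of rank $m$ and multiplicity $\beta$, received word $\ve y$, slack $\eps\in(0,1)$}
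\KwOut{List $\mathcal L\subseteq\code$}
Compute $\mathcal S$ by Theorem~\ref{thm:subspace} for the families $\mathcal V_a$, the shift $\ve s$ and $\eta=\eps/(2\beta m^2)$\;
\ForEach{$S\in\mathcal S$}{
Solve a linear system over $\Fq$ for a message $\ve f$ with $(1,\ve f)\in S$\;
If there is a solution, add $\ev(\ve f)$ to $\mathcal L$ for one such $\ve f$\;
}
\Return{$\mathcal L$}
\caption{List Decoder}\label{alg:dec}
\end{algorithm}

\begin{theorem}[List Decoding up to the Erasure Limit]\label{thm:main}
Fix $m,\beta$ and $\eps,\gamma\in(0,1)$. Let $\code\subseteq\Fq^n$ have rank $m$ and multiplicity $\beta$, and let $p\ge\gamma n$. Given $\ve y\in\Fq^n$, one can compute in deterministic time $(nq)^{O(1)}$ a list $\mathcal L\subseteq\code$ with the following property. For every $\ve c\in\code$, with agreement set $A$, the list contains an element of $\ve c+\code_{A,\eps}$. In particular, it contains every codeword whose agreement set is $\eps$-robust.
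\end{theorem}
\begin{IEEEproof}
If $n\le2\beta/\eps$, output all codewords. Otherwise run Algorithm~\ref{alg:dec}. Let $\ve c=\ev(\ve f^*)$ and $\ve u^*=(1,\ve f^*)$. Then $\ve u^*\in\cM_A$ and $\deg_{\ve s}\ve u^*=0$. Let $\ve b_i$ and $\delta_i$ be the Popov basis and the minima of $\cM_A$. By (P1), $\ve u^*$ lies in the span of the $\ve b_i$ with $\delta_i\le0$. Starting from the last such index, let $j$ be the first index with $j=N$ or $\delta_{j+1}-\delta_j\ge\eta n$. Then $\delta_1\le0$ and $\delta_j\le m\eta n$. The span $S$ of $\ve b_1,\dots,\ve b_j$ contains $\ve u^*$ and belongs to $\mathcal S$. So the algorithm finds some $(1,\ve f)\in S$. Put $\ve v=(0,\ve f-\ve f^*)\in S$. We must show that $\ve c'=\ev(\ve f-\ve f^*)$ lies in $\code_{A,\eps}$.

Write a polynomial vector $\ve u\in S$ as $\sum_{i\le j}c_i\ve b_i$ with $c_i\in\K$, and expand each $c_i$ as a Laurent series in $X^{-1}$. Let $\Omega(\ve u)$ collect the coefficients of $X^{-1},\dots,X^{-(\delta_i-1)}$ in $c_i$, for all $i\le j$ with $\delta_i\ge2$. This is an $\Fq$-linear map to $\Fq^\tau$, where $\tau\le m^2\eta n$. By (P1), $\Omega(\ve v)=\ve 0$.

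We claim that if $\Omega(\ve u)=\ve 0$, then some codeword has the entries $\varphi_i(\ve u)$ at all $i\in A$. Indeed, removing the polynomial parts of the $c_i$ changes $\ve u$ by an element of $\cM_A$ and leaves a polynomial vector of shifted degree at most $0$. Subtracting a constant multiple of $\ve u^*$ then makes the first entry zero. Neither step changes $\varphi_i$ for $i\in A$, which proves the claim.

Let $L_a$, $a\in E$, be the Lagrange polynomials of $E$, so that $\sum_aL_a=1$. Consider the linear map
\[
\Fq^E\to\Fq^\tau,\qquad\ve x\mapsto\Omega\Bigl(\sum_ax_aL_a\ve v\Bigr).
\]
Its kernel contains the all-one vector. The kernel has codimension at most $\tau$, so it has a basis of vectors with at most $\tau+1$ nonzero entries. Hence the all-one vector is a sum of kernel vectors of this kind. For each summand $\ve x$, the claim gives a codeword with entries $x_{a_i}c'_i$ at all $i\in A$. It has at most $\beta(\tau+1)<\eps n$ nonzero entries in $A$. The sum of these codewords agrees with $\ve c'$ on $A$. Since codewords that vanish on $A$ also lie in $\code_{A,\eps}$, we conclude that $\ve c'\in\code_{A,\eps}$.
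\end{IEEEproof}

\begin{corollary}\label{cor:distance}
Every code of bounded rank with $p\ge\gamma n$ and minimum distance $d$ is efficiently list decodable from $d-\eps n$ errors.
\end{corollary}
\begin{IEEEproof}
A nonzero codeword has at least $d-(n-|A|)\ge\eps n$ nonzero entries in any set $A$ with $|A|\ge n-d+\eps n$.
\end{IEEEproof}

\subsection{Random Errors}

We first show that random error \emph{values} make the result unique.

\begin{lemma}\label{lem:values}
Let $A$ be $\eps$-robust for a linear code, with $\eps n\ge1$. Add independent, uniformly distributed nonzero errors to a codeword $\ve c$ at all positions outside $A$. Then $\ve c$ is the unique closest codeword with probability at least $1-4^n(q-1)^{1-\eps n}$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\ve c'\ne\ve c$ is at least as close, and that it agrees with the received word exactly on $A_1\subseteq A$ and $A_2\subseteq[n]\setminus A$. Let $k'\ge1$ be the dimension of the subcode that vanishes on $A_1$. Its restriction to $A\setminus A_1$ has dimension $k'$ and distance at least $\eps n$. The Singleton bound gives $|A_2|\ge|A\setminus A_1|\ge k'+\eps n-1$. There are $2^n$ choices of $(A_1,A_2)$ and at most $q^{k'}$ candidates $\ve c'$ for each. A candidate matches the errors on $A_2$ with probability at most $(q-1)^{-|A_2|}$. The claim follows from the union bound and $(q/(q-1))^{k'}\le2^n$.
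\end{IEEEproof}

For random error \emph{positions}, we need to know when a random set is robust. The subspace theorem reduces this to an inequality for each fixed subspace.

Let $S\subseteq\K^m$ have dimension $j$, and let $\mathcal P_S=S\cap\Fq[X]^m$. Let $\deg S\ge0$ be the sum of the minima of $\mathcal P_S$ for the zero shift. The quotient $\Fq[X]^m/\mathcal P_S$ is torsion-free, so $S_a=\{\ve f(a):\ve f\in\mathcal P_S\}$ has dimension $j$ for every $a$. Define
\[
\rk_S(A)=\sum_{a\in E}\operatorname{rank}\{\ve\lambda_i|_{S_a}:i\in A,\ a_i=a\}.
\]

\begin{lemma}\label{lem:positions}
Let $\code$ have bounded rank, with all $k_l\le\kappa$, over a field with $p\ge\gamma n$ and $q\le n^{O(1)}$. Let $A$ be $\alpha$-random and fix $\eps\in(0,1)$. If
\[
\deg S+\Ex\,\rk_S(A)\ge(\kappa+2\eps n)\dim S
\]
for all subspaces $S\subseteq\K^m$, then $A$ is $\eps$-robust with probability $1-e^{-\Omega(n)}$.
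\end{lemma}
\begin{IEEEproof}
Consider the modules $\mathcal N_A=\{\ve f\in\Fq[X]^m:\ev(\ve f)\text{ vanishes on }A\}$. Apply Theorem~\ref{thm:subspace} to them with the zero shift and $\eta=\eps/m$. The resulting set $\mathcal S$ has polynomial size and does not depend on $A$. Each $\rk_S(A)$ is a sum of at most $n$ independent terms in $[0,m]$. By Hoeffding's inequality and the union bound, with probability $1-e^{-\Omega(n)}$ we have $\rk_S(A)\ge\Ex\,\rk_S(A)-\eta n$ for all $S\in\mathcal S$. Assume this event.

Let $\delta_i$ be the minima of $\mathcal N_A$, and let $j$ be the first index with $j=m$ or $\delta_{j+1}-\delta_j\ge\eta n$. The first $j$ basis vectors span some $S\in\mathcal S$ and form a basis of $\mathcal N_A\cap S$. By the Chinese remainder theorem, this module has codimension $\rk_S(A)$ in $\mathcal P_S$. So (P1) and (P3) give
\[
j\delta_j\ge\delta_1+\dots+\delta_j=\deg S+\rk_S(A)\ge j(\kappa+2\eps n)-\eta n .
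\]
Therefore $\delta_1\ge\delta_j-(m-1)\eta n\ge\kappa+\eps n$.

Suppose a nonzero codeword $\ev(\ve f)$ had fewer than $\eps n$ nonzero entries in $A$. Multiplying $\ve f$ by $X-a_i$ for each such entry would give a nonzero element of $\mathcal N_A$ of degree less than $\kappa+\eps n$, a contradiction.
\end{IEEEproof}

The next lemma covers both code families when the repair sets have bounded size.

\begin{lemma}\label{lem:localMDS}
Let $n_l$ be bounded, $p\ge\gamma n$ and $q\le n^{O(1)}$. Let $\code$ be an $[n,k,r,\varrho]$ LRC of rank $r$ with all $k_l\le\lceil k/r\rceil$. Suppose that each repair set consists of all positions with one given point $a_i$, and that any $r$ vectors $\ve\lambda_i$ within a repair set are independent. If $R\le R^*(\alpha)-\eps$, then an $\alpha$-random set is $\eps/(4r)$-robust with probability $1-e^{-\Omega(n)}$.
\end{lemma}
\begin{IEEEproof}
Let $\dim S=j$, and condition on $A$ containing $u$ positions of a given repair set. If $u\ge r$, this repair set contributes $j$ to $\rk_S(A)$. If $u<r$, view the $u$ positions as a random subset of a random set of $r$ positions. Some $j$ of the $r$ functionals are independent on $S_a$, so the expected contribution is at least $ju/r$. Summing over the repair sets gives $\Ex\,\rk_S(A)\ge jR^*(\alpha)n/r$. For large $n$ this is at least $j(\lceil k/r\rceil+\eps n/(2r))$, and Lemma~\ref{lem:positions} applies.
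\end{IEEEproof}

We say that a code \emph{corrects random errors of rate $1-\alpha$} if there is a polynomial-time list decoder such that the following two statements hold with probability $1-e^{-\Omega(n)}$ when the error-free positions form an $\alpha$-random set.
\begin{itemize}
\item For every choice of the error values, the list contains the transmitted codeword.
\item On the $q$-ary symmetric channel, the transmitted codeword is the unique closest element of the list.
\end{itemize}
For a code of bounded rank with $p\ge\gamma n$ and $q\le n^{O(1)}$, Theorem~\ref{thm:main} and Lemma~\ref{lem:values} show that this holds as soon as an $\alpha$-random set is $\eps'$-robust with probability $1-e^{-\Omega(n)}$, for some fixed $\eps'>0$.

\section{Decoding Tamo--Barg Codes up to Capacity}\label{sec:TB}

A Tamo--Barg code \cite{Tamo2014} is specified by distinct points $x_1,\dots,x_n\in\Fq$ and a polynomial $g$ of degree $n_l$. The polynomial is constant on the points of each repair set and takes different values on different repair sets. Assume $r\mid k$ and $k/r\le\mu$. The codewords are the evaluations of the polynomials
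\begin{equation}\label{eq:TB}
\sum_{l=0}^{r-1}\ \sum_{j=0}^{k/r-1}f_{l,j}\,X^l g(X)^j ,
\end{equation}
and the minimum distance is $d=n-k+1-(k/r-1)(\varrho-1)$. Grouping the terms of \eqref{eq:TB} by $l$ or by $j$ gives two descriptions.
\begin{enumerate}
\item[(T1)] Rank $r$ and multiplicity $n_l$, with $a_i=g(x_i)$, $\ve\lambda_i=(1,x_i,\dots,x_i^{r-1})$ and degree bounds $k/r$.
\item[(T2)] Rank $k/r$ and multiplicity $1$, with $a_i=x_i$, $\ve\lambda_i=(1,g(x_i),\dots,g(x_i)^{k/r-1})$ and degree bounds $r$.
\end{enumerate}

\begin{theorem}\label{thm:TB}
Fix $\eps>0$, and consider Tamo--Barg codes with $p\ge\gamma n$ and $q\le n^{O(1)}$, for instance over prime fields of polynomial size. They correct random errors of rate $1-\alpha$ in each of the following cases:
\begin{enumerate}
\item the size $n_l$ of the repair sets is bounded and $R\le R^*(\alpha)-\eps$;
\item the number $\mu$ of repair sets is bounded and $R\le\alpha-\eps$.
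\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The first case is Lemma~\ref{lem:localMDS} applied to (T1).

For the second case, suppose first that $\varrho-1<\eps n/(2\mu)$. Then $n-d<k+\eps n/2$. With probability $1-e^{-\Omega(n)}$ we have $|A|\ge k+3\eps n/4$, and then $A$ is $\eps/4$-robust.

Now let $\varrho-1\ge\eps n/(2\mu)$, and use (T2) with $m=k/r\le\mu$. All positions of $\cR_t$ share one vector $\ve\Lambda_t$, and any $m$ of the vectors $\ve\Lambda_t$ are independent. Let $S$ have dimension $j$, put $\sigma=\deg S$, and let the rows of $\ve B$ be a Popov basis of $\mathcal P_S$. Let $z_t\le n_l$ be the number of points of $\cR_t$ at which the column $\ve B\ve\Lambda_t$ vanishes. Then $\Ex\,\rk_S(A)=\alpha(n-\sum_tz_t)$.

Among any $m$ repair sets, there are $j$ whose columns $\ve B\ve\Lambda_t$ are independent over $\K$. Their determinant is nonzero and, by the Cauchy--Binet formula and (P3), has degree at most $\sigma$. It vanishes wherever one of the columns does, and the repair sets are disjoint. So the sum of $z_t$ over any $m$ repair sets is at most $\sigma+(m-j)n_l$. Averaging over all choices of $m$ repair sets gives
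\[
n-\sum_tz_t\ge\frac{\mu}{m}\,(jn_l-\sigma).
\]
With $\vartheta=\min\{1,\alpha\mu/m\}$, it follows that
\[
\deg S+\Ex\,\rk_S(A)\ge\sigma+\vartheta\max\{0,jn_l-\sigma\}\ge j\vartheta n_l .
\]
Finally, $\vartheta n_l=\min\{n_l,\alpha n/m\}\ge r+\eps n/(2\mu)$. So Lemma~\ref{lem:positions} applies with $\kappa=r$ and slack $\eps/(4\mu)$.
\end{IEEEproof}

\begin{example}
The $[500,99,33,68]$ code considered in \cite{HPW} has $\mu=5$ and $d=268$. Its Johnson radius allows $159$ errors, and the decoder of \cite{HPW} corrects $175$, a fraction $0.35$. Scale all parameters while keeping $\mu=5$, and work over prime fields. Decoding the RS supercode by \cite{BCPZZ,Jeronimo,HKS} then approaches the fraction $0.534$. Theorem~\ref{thm:TB} corrects errors at random positions up to the fraction $1-R=0.802$.
\end{example}

\section{Decoding PMDS Codes up to the Erasure Limit}\label{sec:PMDS}

We recall the construction of Mart\'inez-Pe\~nas and Kschischang \cite{MPK2019}, for a prime base field. Let $p$ be a prime with $p>\mu$ and $p\ge n_l$, let $q=p^r$, and let $\zeta$ be a primitive element of $\Fq$. Choose $\omega_1,\dots,\omega_{n_l}\in\Fq$ such that any $r$ of them are linearly independent over $\mathbb F_p$. This amounts to choosing the local MDS code. Put $N_h(x)=x^{(p^h-1)/(p-1)}$. For $k\le\mu r$, the message $(F_0,\dots,F_{k-1})\in\Fq^k$ is encoded as
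\begin{equation}\label{eq:LRS}
c_{t,i}=\sum_{h=0}^{k-1}F_h\,\omega_i^{p^h}N_h(\zeta^{t}),\qquad 0\le t<\mu,\quad i\in[n_l],
\end{equation}
where $t$ indexes the repair sets. It is proved in \cite{MPK2019} that this code is PMDS. By Bertrand's postulate, one can choose $p\le2n$.

\begin{theorem}\label{thm:PMDS}
Fix $n_l$ and $\eps>0$, and let $p\le n^{O(1)}$. For the code \eqref{eq:LRS}, one can list in polynomial time all codewords whose agreement set $A$ satisfies
\begin{equation}\label{eq:PMDS}
\sum_{t}\min\{|A\cap\cR_t|,r\}\ge k+\eps n .
\end{equation}
Moreover, the code is list decodable from $d-\eps n$ errors in polynomial time, and it corrects random errors of rate $1-\alpha$ whenever $R\le R^*(\alpha)-\eps$.
\end{theorem}
\begin{IEEEproof}
Write $h=l+rj$ with $0\le l<r$. Then $\omega^{p^h}=\omega^{p^l}$ for all $\omega\in\Fq$. Since $N_r$ is the norm to $\mathbb F_p$, we also have $N_h(x)=N_l(x)N_r(x)^j$. With $f_l(X)=\sum_jF_{l+rj}X^j$, the encoding \eqref{eq:LRS} becomes
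\[
c_{t,i}=\sum_{l=0}^{r-1}\omega_i^{p^l}N_l(\zeta^t)\;f_l\bigl(N_r(\zeta)^t\bigr),\qquad\deg f_l<\Bigl\lceil\frac{k-l}{r}\Bigr\rceil .
\]
The points $N_r(\zeta)^t$ are distinct, because $N_r(\zeta)$ has order $p-1\ge\mu$. So the code has rank $r$ and multiplicity $n_l$, and $p>n/n_l$. Within a repair set, any $r$ coefficient vectors form an invertible Moore matrix up to a scaling of the columns. The last two claims now follow from Corollary~\ref{cor:distance} and Lemma~\ref{lem:localMDS}.

For the first claim, suppose that a nonzero codeword has $w$ nonzero entries in $A$. Its zeros in $A$ contain no information set, so the PMDS property gives $\Gamma(A)-w<k$. Hence \eqref{eq:PMDS} implies that $A$ is $\eps$-robust, and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

\begin{remark}\label{rem:optimal}
Condition \eqref{eq:PMDS} is optimal up to the slack, for every single pattern and among all LRCs. If $\Gamma(A)\le k-\eps n$, then by \eqref{eq:Gamma} at least $q^{\eps n}$ codewords agree with the transmitted one on $A$.
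\end{remark}

\begin{remark}
If $\alpha\le r/n_l$, then $R^*(\alpha)\ge\alpha-1/(4\sqrt{n_l})$, since a binomial variable falls short of its mean by at most half a standard deviation on average. So for large fixed repair sets whose local rate exceeds $R$ by a constant, the correctable fraction of random errors approaches $1-R$. This is the limit reached in \cite{HPW} with an interleaving order linear in $n$. That decoder is not superseded: it is much faster, needs no linear slack, and applies in every characteristic.
\end{remark}

\begin{example}
Let $r=\varrho=3$ and $R=0.4$, and let $n\to\infty$. Then $d/n\to1/3$, and the relative Johnson radius tends to about $0.184$. The decoder of \cite{HPW} has a relative radius of about $0.204$, at a cost that is exponential in $n$ for these parameters. Theorem~\ref{thm:PMDS} handles every fraction of worst-case errors below $1/3$ in polynomial time. Since $R^*(0.43)>0.404$, it also corrects random errors of rate $0.57$.
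\end{example}

\section{Conclusion}\label{sec:conclusion}

For codes of bounded rank in large characteristic, not knowing the error positions costs only an arbitrarily small linear slack and polynomial time. As a consequence, a standard family of PMDS codes corrects errors on essentially the same patterns as erasures, and Tamo--Barg codes correct random errors up to capacity in both of the usual asymptotic regimes.

Several questions remain open. Our exponents grow rapidly with the rank and with $1/\eps$, and the running time is polynomial in $q$ rather than in $\log q$. The method does not cover the PMDS codes \eqref{eq:LRS} with unbounded locality, or Tamo--Barg codes in which both $n_l$ and $\mu$ grow. Finally, storage systems usually work in characteristic two. The lower bounds of \cite{AGG,Zhu} rule out Theorem~\ref{thm:main} in full generality there, but they leave room for particular codes and for random errors.

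\appendix

\subsection{Proof of Lemma~\ref{lem:typical}}\label{app:typical}

The lemma holds because the harmonic series diverges. The same effect drives the count in \cite{BCPZZ} and Demailly's existence theorem for jet differentials \cite{Demailly}.

\begin{IEEEproof}
Let $J=D+1\ge2$ and $x=1-1/J$. Choose a random monomial $\nu$ with probability $x^{\deg\nu+\wt\nu}/Z$, where $Z$ is the normalizing constant. The exponents of the variables are then independent, and that of $Y_{l,i-1}$ is geometric with ratio $x^i$, for $1\le i\le J$. In this range,
\[
x^i\ge\tfrac14,\qquad\frac{i}{2J}\le1-x^i\le\frac iJ ,
\]
where the lower bound on $1-x^i$ follows from concavity in $i$ and $x^J\le1/2$. So this exponent has mean $x^i/(1-x^i)\ge J/(4i)$ and variance $x^i/(1-x^i)^2\le4J^2/i^2$. Hence the variables $\deg_l\nu$ have a common mean $\bar m\ge(J/4)\ln J$ and variance at most $7J^2$.

By Chebyshev's inequality, with probability $1-O(N/(\xi\ln J)^2)$ all $\deg_l\nu$ lie within $\xi\bar m/4$ of $\bar m$. In that case $\deg\nu\ge\bar m/2$, and $\nu$ is \emph{balanced}, meaning that $|\deg_l\nu-(\deg\nu)/N|\le\xi\deg\nu$ for all $l$. Also $x^{\xi\deg\nu}\le J^{-\xi/8}$ in that case. Thus, for large $J$,
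\begin{equation}\label{eq:gibbs}
\Pr\{\nu\text{ is not balanced}\}+\Ex\,x^{\xi\deg\nu}<\theta .
\end{equation}

Give each pair of integers $M,W\ge0$ the weight $x^{M+W}$. Summing geometric series in $W$, we obtain
\begin{align*}
\sum_{M,W}x^{M+W}\,|\cB(M,W)|&=\frac{Z}{1-x},\\
\sum_{M,W}x^{M+W}\,|\{\nu\in\cB(M,W):\nu\text{ is not balanced}\}|&=\frac{Z}{1-x}\,\Pr\{\nu\text{ is not balanced}\},\\
\sum_{M,W}x^{M+W}\,|\{\nu\in\cB(M,W):\wt\nu\le W-\xi M\}|&\le\frac{Z}{1-x}\,\Ex\,x^{\xi\deg\nu}.
\end{align*}
By \eqref{eq:gibbs}, there is a pair $(M,W)$ for which fewer than $\theta|\cB(M,W)|$ monomials are atypical. It has $M\ge1$, because for $M=0$ the only monomial is atypical.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:roots}}\label{app:roots}

We adapt the power-series method of \cite{Kopparty} to rational solutions whose degree may exceed the characteristic by a constant factor.

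\begin{IEEEproof}
For large $n$ we have $p>\max\{D,M\}$. Let $\psi$ be a solution. Consider the nonzero iterated partial derivatives of $P$ with respect to the $Z_j$, including $P$ itself. There are boundedly many. Among those that vanish at $(\psi^{(0)},\dots,\psi^{(D)})$, choose one, $P'$, of least total degree in the $Z_j$. It involves some variable $Z_j$; let $Z_s$ be the highest one. Since $p>M$, the derivative $\partial P'/\partial Z_s$ is nonzero. By minimality, substituting $\psi$ into it gives a nonzero rational function $\Sigma(X)$.

The denominator of $\psi^{(j)}$ divides the $(j+1)$-th power of the denominator of $\psi$. Hence $\Sigma$ has $O(n)$ zeros and $\psi$ has $O(n)$ poles. So there is an extension field of size $O(nq)$, independent of $\psi$, that contains a point $x_0$ which is neither.

Expand $\psi(x_0+T)=\sum_it_iT^i$. Then $\psi^{(j)}(x_0+T)=\sum_i\binom{i+j}{j}t_{i+j}T^i$. For $i\ge1$, the coefficient of $T^i$ in the equation $P'=0$ has the form
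\[
\Sigma(x_0)\binom{i+s}{s}t_{i+s}+\bigl(\text{a polynomial in }t_0,\dots,t_{i+s-1}\bigr)=0 ,
\]
where $\Sigma(x_0)$ is determined by $x_0$ and $t_0,\dots,t_s$. This determines $t_{i+s}$ unless $p$ divides one of $i+1,\dots,i+s$. Since $p\ge\gamma n$, there are only boundedly many such exceptions with $i\le2Bn$.

We enumerate $P'$, the point $x_0$, the coefficients $t_0,\dots,t_s$, and the exceptional coefficients. This gives $(nq)^{O(1)}$ possibilities. For each, we compute $t_0,\dots,t_{2Bn}$ by the recursion. These coefficients determine at most one rational function with numerator and denominator of degree at most $Bn$, which is found by Pad\'e approximation. We keep it if it is defined over $\Fq$ and solves $P=0$. Every solution is found in this way.
\end{IEEEproof}

\end{document}
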